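# A short proof of the Γ-limit for narrow ribbons with rough prestrain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shalev recently derived the one-dimensional Γ-limit of three-dimensional nonlinear elasticity for ribbons of width $w$ and thickness $t$, with $w^2\ll t\ll w$ and a bounded measurable prestrain of order $t$. We give a short proof of this theorem under the same hypotheses. In a single frame moving along the midline, a narrow ribbon is geometrically linear. The structure of the limiting strain then follows from the symmetry of second derivatives, and the limiting energy from an orthogonal projection. Apart from textbook facts, the only input is the Friesecke–James–Müller rigidity estimate on a cube.

## 1. The theorem

Let $J=(-\frac12,\frac12)$, $S=(0,L)\times J$ and $\Omega=S\times J$. Functions on $(0,L)$ or $S$ are also regarded as functions on $\Omega$. Matrices carry the Frobenius norm, $\mathrm{Sym}_d$ is the space of symmetric $d\times d$ matrices, and $\check H$ is the upper left $2\times2$ block of $H$.

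Let $W:\mathbb R^{3\times3}\to[0,\infty]$ be a Borel function that vanishes on $SO(3)$, is $C^2$ near $SO(3)$, and satisfies
$$W(F)\ge c\operatorname{dist}^2(F,SO(3)),\qquad W(RF)=W(F)\quad\text{for }R\in SO(3),$$
with $c>0$. Fix a prestrain $B\in L^\infty(\Omega;\mathrm{Sym}_3)$. For $y\in H^1(\Omega;\mathbb R^3)$ put
$$I^{t,w}(y)=\int_\Omega W\big(\nabla_{t,w}y\,(\mathrm{Id}+tB)\big)\,dx,\qquad \nabla_{t,w}y=\Big(\partial_1y\,\Big|\,\tfrac1w\partial_2y\,\Big|\,\tfrac1t\partial_3y\Big).$$
All limits are taken in the narrow regime
$$\varepsilon:=w^2/t+t/w\to0 .$$
This forces $t,w\to0$, since $w\le\varepsilon^2$ and $t\le\varepsilon w$.

**Limit states.** A *state* is a quadruple $q=(y,d_2,d_3,k)$ of maps $(0,L)\to\mathbb R^3$ such that $y\in H^2$, $k\in L^2$, the frame $R=(y'|d_2|d_3)$ lies in $H^1((0,L);SO(3))$, and
$$y'\cdot d_2'=0,\qquad d_3\cdot k=0,\qquad y'\cdot k=d_2\cdot d_3'.$$
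Its second fundamental form is
$$\mathrm{II}=\begin{pmatrix}y'\cdot d_3'&d_2\cdot d_3'\\ d_2\cdot d_3'&d_2\cdot k\end{pmatrix}.$$
In terms of the skew matrix $A=R^TR'$, these relations read
$$A_{12}=0,\qquad A_{13}=\mathrm{II}_{11},\qquad A_{23}=\mathrm{II}_{12},\qquad k=R\,(\mathrm{II}_{12},\mathrm{II}_{22},0)^T.\tag{1}$$
We say that $y^{t,w}$ *converges to $q$* if
$$\nabla_{t,w}y^{t,w}\to R\ \text{ in }L^2(\Omega),\qquad \tfrac1{tw}\partial_2\partial_3y^{t,w}\rightharpoonup K\ \text{ in }H^{-1}(\Omega),$$
for some $K\in L^2(S;\mathbb R^3)$ with $\int_JK\,dx_2=k$.

**Limit energy.** The form $Q_3(H)=D^2W(\mathrm{Id})(H,H)$ depends only on $\operatorname{sym}H$ and is positive definite on $\mathrm{Sym}_3$. For $M\in\mathrm{Sym}_2$ let
$$Q_2(M)=\min\{Q_3(H):H\in\mathrm{Sym}_3,\ \check H=M\}.$$
The minimiser depends linearly on $M$. Give $L^2(\Omega;\mathrm{Sym}_2)$ the Hilbert norm $\|f\|_Q^2=\int_\Omega Q_2(f)$, with distance $\operatorname{dist}_Q$. Consider the closed subspaces
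$$\begin{aligned}
\mathcal N&=\{N\in L^2(S;\mathrm{Sym}_2): N_{11}\text{ is affine in }x_2\},\\
\mathcal M&=\{M\in L^2(S;\mathrm{Sym}_2): M_{11},M_{12}\text{ do not depend on }x_2\},\\
\mathcal U&=\mathcal N\oplus x_3L^2(S;\mathrm{Sym}_2).
\end{aligned}$$
Define
$$\overline{\mathrm{II}}=-12\int_Jx_3\check B\,dx_3,\qquad \mathrm{II}_0=\int_J\overline{\mathrm{II}}\,dx_2,$$
$$C_{\rm excess}=\tfrac1{24}\operatorname{dist}_Q^2(\overline{\mathrm{II}},\mathcal M)+\tfrac12\operatorname{dist}_Q^2(\check B,\mathcal U),$$
$$I^0(q)=\frac1{24}\int_0^LQ_2(\mathrm{II}-\mathrm{II}_0)\,dx_1+C_{\rm excess}.$$

**Theorem 1** (Shalev [S, Theorem 5.1]). *Let $\varepsilon\to0$.*

1. *Every sequence with $\limsup t^{-2}I^{t,w}(y^{t,w})<\infty$ has a subsequence that converges to a state. Whenever $y^{t,w}$ converges to a state $q$,*
$$\liminf t^{-2}I^{t,w}(y^{t,w})\ge I^0(q).$$
2. *For every state $q=(y,d_2,d_3,k)$ there is a family $y^{t,w}$ converging to $q$, with $y^{t,w}\to y$ in $H^1(\Omega;\mathbb R^3)$ and*
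$$t^{-2}I^{t,w}(y^{t,w})\to I^0(q).$$

*Remark.* Our $C_{\rm excess}$ is the constant defined in [S, §4.1] through the $Q$-orthogonal projections onto $\mathcal M$ and $\mathcal U$. The entrywise formulas also listed there for these projections hold for the Frobenius product, but not for every $Q_2$. For example, $x_2\,e_1\otimes e_1$ is not orthogonal to $\mathcal M$ when $Q_2(M)=|M|^2+(\operatorname{tr}M)^2$. We use only the definition.

## 2. Previous work and what is new

Freddi, Mora and Paroni [FMP] treated the case $B=0$, without the variable $k$. Maor and Mora [MM] treated smooth prestrains at lower energy scalings. Theorem 1 is the main theorem of [S]. That paper also has a separate result on wide ribbons, which is not considered here.

The only proof of Theorem 1 that I know is the one in [S]. It uses:

- a smooth rotation field of two variables within $O(t)$ of the deformation gradient, imported from [FMP, Lemma 3.3];
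- the structure of the limit of its transverse derivative, and the $x_3$-dependence of the limiting strain, both imported from the proof of [FMP, Theorem 5.1];
- a second rotation field of one variable, compared with the first to find the $x_2$-dependence of one strain entry [MM, Lemmas 4.6 and 4.8];
- for the upper bound, a density result for constrained frames from [FMP] and four successive diagonal arguments.

The contribution of this note is a proof that needs none of these.

- **One frame suffices.** The two-variable field is never constructed. We use only a frame $R(x_1)$ within $O(w)$ of the gradient. Although $w\gg t$, the error made by linearising around this frame is $O(w^2)=o(t)$.
- **One computation gives all the structure.** The constraints on the state, the convergence of the mixed derivative and the form of the limiting strain all come from three commutation identities.
- **One approximation suffices.** We realise every admissible strain, rather than optimising the ansatz in stages. The admissible strains form a linear space with unconstrained coefficients, so smoothing them is immediate.

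Several ingredients are borrowed. The $O(w^2)$ error for a one-variable frame appears in [MM], where it is used for one strain entry, alongside the two-variable field. Frames built from local rotations are standard for rods; see [BG]. The strain (2) and the Hilbert space treatment of prestrain are used for rods in [BNS]. The truncation in §7 is from [FJM]. The ansatz in §6, including its geodesic curvature of order $t/w$, is essentially that of [S], written in the moving frame.

We quote one result.

**Rigidity** [FJM, Theorem 3.1]. *There is a constant $C$ such that for every cube $D\subset\mathbb R^3$ and every $v\in H^1(D;\mathbb R^3)$, some $R\in SO(3)$ satisfies*
$$\int_D|\nabla v-R|^2\le C\int_D\operatorname{dist}^2(\nabla v,SO(3)).$$

By scaling, $C$ does not depend on the cube.

## 3. The limiting strains

Define the scaled strain of a matrix $F$ by
$$E_t(F)=\frac{\sqrt{F^TF}-\mathrm{Id}}t.\tag{2}$$
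By polar decomposition,
$$t|E_t(F)|=\operatorname{dist}(F,O(3))\le\operatorname{dist}(F,SO(3)).\tag{3}$$
Both bounds rest on the following inequality, which holds for every $Z\in\mathbb R^{3\times3}$ and $R\in SO(3)$:
$$F=R(\mathrm{Id}+Z)\quad\Longrightarrow\quad|tE_t(F)-\operatorname{sym}Z|\le|Z|^2.\tag{4}$$
To prove it, put $X=tE_t(F)$. The identity $(\mathrm{Id}+X)^2=(\mathrm{Id}+Z)^T(\mathrm{Id}+Z)$ gives $X-\operatorname{sym}Z=\frac12(Z^TZ-X^2)$, and $|X|\le|Z|$ by (3).

Let
$$\mathcal V=\mathcal N\oplus x_3\mathcal M,\qquad\mu(f)=12\int_{J^2}x_3f\,dx_2\,dx_3 .$$
Call $E\in L^2(\Omega;\mathrm{Sym}_3)$ *admissible for the state $q$* if $\check E\in\mathcal V$ and $\mu(\check E)=\mathrm{II}$. Explicitly, $\check E\in\mathcal V$ means that
$$E_{11}=\alpha+x_2\beta+x_3\kappa,\qquad E_{12}=a+x_3\tau,\qquad E_{22}=b+x_3m,\tag{5}$$
with $\alpha,\beta,\kappa,\tau\in L^2(0,L)$ and $a,b,m\in L^2(S)$. The condition $\mu(\check E)=\mathrm{II}$ then means that
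$$\kappa=\mathrm{II}_{11},\qquad\tau=\mathrm{II}_{12},\qquad\int_Jm\,dx_2=\mathrm{II}_{22}.\tag{6}$$

The admissible strains are exactly the limiting strains. This statement involves neither $W$ nor $B$.

**Proposition 2.** *Let $\varepsilon\to0$.*

(a) *Suppose that a sequence satisfies $\|\operatorname{dist}(\nabla_{t,w}y^{t,w},SO(3))\|_{L^2}\le Ct$. Then, along a subsequence, $y^{t,w}$ converges to a state $q$, and $E_t(\nabla_{t,w}y^{t,w})$ converges weakly in $L^2$ to a strain admissible for $q$.*

(b) *Let $E$ be admissible for a state $q$. Then there is a family $y^{t,w}$ converging to $q$ such that $y^{t,w}\to y$ in $H^1$, $\nabla_{t,w}y^{t,w}\to R$ uniformly, and $E_t(\nabla_{t,w}y^{t,w})\to E$ strongly in $L^2$.*

## 4. The frame

**Lemma 3.** *Let $2t\le w\le L$, and let $F=\nabla_{t,w}y$ satisfy $\|\operatorname{dist}(F,SO(3))\|_{L^2(\Omega)}\le\Lambda t$. Then there is a Lipschitz map $R:[0,L]\to SO(3)$ with*
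$$\|R'\|_{L^2(0,L)}\le C,\qquad\|F-R\|_{L^2(\Omega)}\le Cw,$$
*where $C$ depends only on $\Lambda$.*

*Proof.* On the physical body $(0,L)\times wJ\times tJ$, the map $v(z)=y(z_1,z_2/w,z_3/t)$ satisfies $\int\operatorname{dist}^2(\nabla v,SO(3))\le\Lambda^2t^3w$. Write the body as the union of a grid of overlapping cubes
$$D_{ij}=(\xi_i,\xi_i+t)\times(\eta_j,\eta_j+t)\times tJ,$$
where consecutive $\xi_i$, and consecutive $\eta_j$, differ by an amount in $[t/4,t/2]$. Each point lies in at most $16$ cubes. The index $j$ takes $\nu$ values, where $w/t\le\nu\le4w/t$.

Let $R_{ij}$ be the rotation given by rigidity on $D_{ij}$, and put $\rho_{ij}=t^{-3}\int_{D_{ij}}|\nabla v-R_{ij}|^2$. Then $\sum_{i,j}\rho_{ij}\le Cw$. Cubes that are adjacent in a row or column share at least half their volume, so for such cubes
$$|R_{ij}-R_{i'j'}|^2\le4(\rho_{ij}+\rho_{i'j'}).\tag{7}$$

Choose $j_0$ with $\sum_i\rho_{ij_0}\le Cw/\nu\le Ct$. Set $R(\xi_i)=R_{ij_0}$, join consecutive values by shortest geodesics of constant speed in $SO(3)$, and keep $R$ constant after the last node. Geodesic and Euclidean distances on $SO(3)$ are comparable, so (7) gives
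$$\int_0^L|R'|^2\le\frac Ct\sum_i|R_{i+1,j_0}-R_{ij_0}|^2\le C.$$

For $z_1\in(\xi_i,\xi_i+t)$, pass from $R(z_1)$ to $R_{ij_0}$ and then across the width to $R_{ij}$. By Cauchy–Schwarz and (7),
$$|R(z_1)-R_{ij}|^2\le2t\int_{\xi_i}^{\xi_i+t}|R'|^2+C\nu\sum_l\rho_{il}.$$
Summing over all cubes yields
$$\int|\nabla v-R|^2\le Ct^3(w+\nu t+\nu^2w)\le Ctw^3.$$
Dividing by the Jacobian $tw$ finishes the proof. ∎

## 5. Proof of Proposition 2(a)

Index the sequence by $n$, suppressing the index on $t$ and $w$. Let $F^n=\nabla_{t,w}y^n$, take $R^n$ from Lemma 3, and write
$$F^n=R^n(\mathrm{Id}+wY^n),\qquad A^n=(R^n)^T(R^n)'.$$
By Lemma 3 and (3), the fields $A^n$, $Y^n$ and $E_t(F^n)$ are bounded in $L^2$. Along a subsequence, $R^n\to R$ uniformly and weakly in $H^1$, and
$$A^n\rightharpoonup A=R^TR',\qquad Y^n\rightharpoonup Y,\qquad E_t(F^n)\rightharpoonup E\qquad\text{in }L^2.$$
In particular $F^n\to R$ in $L^2$. By (4),
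$$\big\|E_t(F^n)-\tfrac wt\operatorname{sym}Y^n\big\|_{L^1}\le Cw^2/t\to0.$$
Hence
$$\tfrac wt\operatorname{sym}Y^n\to E\quad\text{in distributions}.\tag{8}$$
Since $t/w\to0$, it follows that $Y$ is skew.

The symmetry of the second derivatives of $y^n$ says that
$$\tfrac1w\partial_2F^ne_1=\partial_1F^ne_2,\qquad\tfrac1t\partial_3F^ne_1=\partial_1F^ne_3,\qquad\tfrac1t\partial_3F^ne_2=\tfrac1w\partial_2F^ne_3.$$
These identities hold in $H^{-1}$, so we may multiply them by the Lipschitz matrix $(R^n)^T$. We have
$$(R^n)^T\partial_1F^n=A^n+w(\partial_1Y^n+A^nY^n)=A^n+O(w).$$
Here $O(w)$ denotes a distribution whose value on each fixed test function is $O(w)$. This bound holds because $Y^n$ and $A^nY^n$ are bounded in $L^1$. Thus, for $i=1,2,3$,
$$\partial_2Y^n_{i1}=A^n_{i2}+O(w),\tag{9}$$
$$\tfrac wt\,\partial_3Y^n_{i1}=A^n_{i3}+O(w),\tag{10}$$
$$\tfrac wt\,\partial_3Y^n_{i2}=\partial_2Y^n_{i3}.\tag{11}$$

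Now pass to the limit in distributions, using (8) and the skew symmetry of $A$ and $Y$.

| Identity | Limit |
|---|---|
| (9) with $i=1$ | $A_{12}=\partial_2Y_{11}=0$ |
| (9) with $i=3$ | $\partial_2Y_{13}=A_{23}$ |
| $\frac wt\partial_2$ applied to (9) with $i=1$ | $\partial_2^2E_{11}=0$ |
| (10) with $i=1$ | $\partial_3E_{11}=A_{13}$ |
| (10) with $i=2$, plus (11) with $i=1$ | $2\partial_3E_{12}=A_{23}+\partial_2Y_{13}=2A_{23}$ |
| (11) with $i=2$ | $\partial_3E_{22}=\partial_2Y_{23}$ |
| $\frac tw$ times (11) with $i=3$ | $\partial_3Y_{23}=0$ |

In the third row, $\partial_2A^n=0$ and the remainder is $O(w^2/t)$.

The last two rows give $\partial_3^2E_{22}=0$. Since $E_{22}\in L^2(\Omega)$, we get $E_{22}=b+x_3m$ with $b,m\in L^2(S)$, and $\partial_2Y_{23}=m$. Together with the third, fourth and fifth rows, this shows that $E$ has the form (5), with $\kappa=A_{13}$ and $\tau=A_{23}$.

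Finally, $R^nY^n\rightharpoonup RY$ in $L^2$. Therefore, weakly in $H^{-1}(\Omega)$,
$$\tfrac1{tw}\partial_2\partial_3y^n=\partial_2(R^nY^ne_3)\rightharpoonup\partial_2(RYe_3)=R\,(\tau,m,0)^T=:K.$$
Put $y=\int_0^{x_1}Re_1$, $d_2=Re_2$, $d_3=Re_3$ and $k=\int_JK\,dx_2$. Since $A_{12}=0$ and $\tau=A_{23}$, this is a state. The subsequence converges to it, and (6) holds. ∎

## 6. Proof of Proposition 2(b)

**Smooth strains.** First let $E$ be any strain of the form (5) for which the ten functions $\alpha,\beta,\kappa,\tau,a,b,m,E_{13},E_{23},E_{33}$ are smooth up to the boundary. We do not impose (6) in this step. Assume $\varepsilon\le1$. The $O(\cdot)$ terms below are uniform on $\Omega$, with constants depending on $E$.

Let $\tilde R:[0,L]\to SO(3)$ solve
$$\tilde R'=\tilde R\tilde A,\qquad\tilde R(0)=R(0),\qquad\tilde A=\begin{pmatrix}0&\frac tw\beta&\kappa\\-\frac tw\beta&0&\tau\\-\kappa&-\tau&0\end{pmatrix}.$$
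Write $\int_0^{x_i}$ for integration in the $i$-th variable. Set $\theta=\int_0^{x_2}m$ and $p=(0,wx_2,tx_3)^T$, and define
$$u=tw\int_0^{x_2}\begin{pmatrix}2a+x_3\tau\\b+x_3m\\0\end{pmatrix}-w^2\int_0^{x_2}\begin{pmatrix}0\\0\\\theta\end{pmatrix}+t^2\int_0^{x_3}\begin{pmatrix}2E_{13}\\2E_{23}\\E_{33}\end{pmatrix},$$
$$y^{t,w}=y(0)+\int_0^{x_1}(1+t\alpha)\tilde Re_1+\tilde R\,(p+u).$$
Then $F:=\nabla_{t,w}y^{t,w}=\tilde R(\mathrm{Id}+Z)$, where
$$Z=\Big(t\alpha e_1+\tilde A(p+u)+\partial_1u\ \Big|\ \tfrac1w\partial_2u\ \Big|\ \tfrac1t\partial_3u\Big).$$
Both $u$ and $\partial_1u$ are $O(w^2)$, and $w^2+t^2/w=\varepsilon t$. Hence
$$Z=t\begin{pmatrix}E_{11}&2a+x_3\tau&2E_{13}\\x_3\tau&E_{22}&2E_{23}\\0&0&E_{33}\end{pmatrix}+w\begin{pmatrix}0&0&x_2\tau\\0&0&\theta\\-x_2\tau&-\theta&0\end{pmatrix}+O(\varepsilon t),$$
with no error in the third column.

Thus $\operatorname{sym}Z=tE+O(\varepsilon t)$ and $|Z|^2=O(w^2)=O(\varepsilon t)$, so (4) gives $E_t(F)=E+O(\varepsilon)$. We can also read off $\frac1{tw}\partial_2\partial_3y^{t,w}=\frac1w\tilde R\,\partial_2Ze_3$ from the third column. Altogether,
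$$|F-\tilde R|+|E_t(F)-E|+\Big|\tfrac1{tw}\partial_2\partial_3y^{t,w}-\tilde R\,(\tau,m,0)^T\Big|+\tfrac tw|\beta|\le C_E\,\varepsilon\quad\text{on }\Omega.\tag{12}$$

**General strains.** Let $E$ be admissible for $q$. Approximate each of its ten functions in $L^2$ by smooth functions of the same variables, obtaining strains $E^j\to E$. Apply the construction to $E^j$, with $j=j(\varepsilon)\to\infty$ so slowly that $C_{E^j}\,\varepsilon\to0$.

By (1), (6) and (12), $\tilde A\to A=R^TR'$ in $L^2$. Since $(\tilde RR^T)'=\tilde R(\tilde A-A)R^T$ and $\tilde R(0)=R(0)$,
$$\|\tilde R-R\|_{L^\infty}\le\|\tilde A-A\|_{L^1}\to0.$$
Now (12) shows that $F\to R$ uniformly, that $E_t(F)\to E$ in $L^2$, and that
$$\tfrac1{tw}\partial_2\partial_3y^{t,w}\to K:=R\,(\tau,m,0)^T\quad\text{in }L^2.$$
By (1) and (6), $\int_JK\,dx_2=k$, so $y^{t,w}$ converges to $q$. Finally, $y^{t,w}(0)=y(0)$ and $\nabla y^{t,w}=(Fe_1|wFe_2|tFe_3)\to(y'|0|0)$ uniformly. Hence $y^{t,w}\to y$ in $H^1$. ∎

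## 7. Proof of Theorem 1

**Step 1: the limit energy is a minimum over strains.** We claim that
$$I^0(q)=\min\Big\{\frac12\int_\Omega Q_3(E+B):\ E\text{ admissible for }q\Big\}.\tag{13}$$
The entries $E_{i3}$ are unconstrained. Minimising over them pointwise leaves $\frac12\|V+\check B\|_Q^2$, where $V=\check E\in\mathcal V$ and $\mu(V)=\mathrm{II}$.

Let $P$ be the orthogonal projection onto $\mathcal V$. Since $\int_Jx_3^2\,dx_3=\frac1{12}$, the map $f\mapsto x_3\mu(f)$ is the orthogonal projection onto the subspace $x_3L^2((0,L);\mathrm{Sym}_2)$ of $\mathcal V$. Therefore $\mu(P\check B)=\mu(\check B)=-\mathrm{II}_0$, and
$$\begin{aligned}\|V+\check B\|_Q^2&=\|V+P\check B\|_Q^2+\operatorname{dist}_Q^2(\check B,\mathcal V)\\&\ge\|x_3(\mathrm{II}-\mathrm{II}_0)\|_Q^2+\operatorname{dist}_Q^2(\check B,\mathcal V).\end{aligned}$$
Equality holds for $V=x_3(\mathrm{II}-\mathrm{II}_0)-P\check B$, which lies in $\mathcal V$ and has $\mu(V)=\mathrm{II}$.

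The first term on the right equals $\frac1{12}\int_0^LQ_2(\mathrm{II}-\mathrm{II}_0)$. For the second, the projection of $\check B$ onto $\mathcal U\supset\mathcal V$ has the form $N-x_3\overline{\mathrm{II}}$ with $N\in\mathcal N$. By Pythagoras,
$$\operatorname{dist}_Q^2(\check B,\mathcal V)=\operatorname{dist}_Q^2(\check B,\mathcal U)+\tfrac1{12}\operatorname{dist}_Q^2(\overline{\mathrm{II}},\mathcal M)=2C_{\rm excess}.$$
This proves (13).

**Step 2: Taylor expansion.** Put $\delta=\operatorname{dist}(F,SO(3))$. If $\delta<1$, then $\det F>0$, so polar decomposition and frame indifference give
$$W(F(\mathrm{Id}+tB))=W(\mathrm{Id}+tH),\qquad H=E_t(F)+B+tE_t(F)B.$$
By (3), $t|H|\le C(\delta+t)$. Also $W(\mathrm{Id}+X)=\frac12Q_3(X)+o(|X|^2)$. Hence, for small $\delta+t$,
$$\Big|t^{-2}W(F(\mathrm{Id}+tB))-\tfrac12Q_3(E_t(F)+B)\Big|\le\omega(\delta+t)\,\big(1+|E_t(F)|^2\big),\tag{14}$$
where $\omega$ is nondecreasing, depends only on $W$ and $\|B\|_{L^\infty}$, and satisfies $\omega(s)\to0$ as $s\to0$.

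**Step 3: compactness and lower bound.** Suppose that $I^{t,w}(y^n)\le Ct^2$. Put $F^n=\nabla_{t,w}y^n$ and $\delta_n=\operatorname{dist}(F^n,SO(3))$. Since $(\mathrm{Id}+tB)^{-1}=\mathrm{Id}+O(t)$,
$$\delta_n\le C\operatorname{dist}\big(F^n(\mathrm{Id}+tB),SO(3)\big)+Ct.$$
Coercivity gives $\|\delta_n\|_{L^2}\le Ct$, and compactness follows from Proposition 2(a).

Now let $y^n$ converge to $q$. We may assume that the lower limit of the scaled energies is finite, and pass to a subsequence that attains it. By Proposition 2(a), along a further subsequence $E_t(F^n)\rightharpoonup E$. The strain $E$ is admissible for $q$, because the limits $R$ and $k$ are unique.

Let $\chi_n$ be the indicator function of $\{\delta_n\le\sqrt t\}$. The complement of this set has measure at most $Ct$, so $\chi_n(E_t(F^n)+B)\rightharpoonup E+B$ in $L^2$. Using $W\ge0$ and (14), then weak lower semicontinuity, and then (13), we obtain
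$$\liminf\frac{I^{t,w}(y^n)}{t^2}\ge\liminf\frac12\int_\Omega Q_3\big(\chi_n(E_t(F^n)+B)\big)\ge\frac12\int_\Omega Q_3(E+B)\ge I^0(q).$$

**Step 4: upper bound.** Given $q$, apply Proposition 2(b) to a minimiser $E$ in (13). The resulting family converges to $q$, and to $y$ in $H^1$. Along it, $\delta\to0$ uniformly and the strains converge to $E$ strongly in $L^2$. Integrating (14) gives
$$\frac{I^{t,w}(y^{t,w})}{t^2}\to\frac12\int_\Omega Q_3(E+B)=I^0(q).$$
This completes the proof of Theorem 1. ∎
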